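\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}

\title[Transport twistor spaces of compact surfaces]{Transport twistor spaces of compact surfaces: rigidity and its three exceptions}
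\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact oriented Riemannian surface, with or without boundary, is determined up to scale by its transport twistor space. Up to the antipodal map, every biholomorphism between two such twistor spaces comes from a homothety, except over flat tori, round spheres and round hemispheres, for which we compute the automorphism groups. Rigidity also holds for complete surfaces of hyperbolic conformal type, whereas there are non-homothetic incomplete discs with biholomorphic twistor spaces.
\end{abstract}

\maketitle

\section{Introduction}

The transport twistor space of an oriented Riemannian surface $(M,g)$ is the disc bundle
\[
Z=\{(x,v)\in TM:|v|\le 1\},
\]
with a complex structure that degenerates along the circle bundle $SM$ in the direction of the geodesic flow. Bohr and Paternain \cite{BP23} introduced it to turn transport equations into Cauchy--Riemann equations, and it has since been used to study invariant distributions, X-ray transforms and Zoll flows \cite{BLP23,BMP26,BP26}. We ask how much of $(M,g)$ is remembered by $Z$.

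All surfaces below are smooth, connected and oriented, and they may have a boundary. Following \cite{BMP24}, a \emph{biholomorphism} $\Phi\colon Z_1\to Z_2$ is a diffeomorphism, smooth up to the boundary, that is holomorphic in the interior $Z_1^\circ$. Let $\varphi\colon M_1\to M_2$ be a \emph{homothety}, that is, an orientation preserving diffeomorphism with $\varphi^*g_2=C^2g_1$ for some $C\in\R\setminus\{0\}$. Then
\begin{equation}\label{standard}
\Phi(x,v)=\big(\varphi(x),C^{-1}d\varphi_x(v)\big)
\end{equation}
is a biholomorphism, and we call such maps \emph{standard}. The antipodal map $a(x,v)=(x,-v)$ is the case $\varphi=\Id$, $C=-1$.

Bohr, Monard and Paternain \cite{BMP24} proved that all biholomorphisms are standard when both surfaces are simple, and when both are Anosov. They also noticed that over the Euclidean plane, and hence over flat tori, the \emph{shifts}
\begin{equation}\label{shift}
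S_T(z,\mu)=\Big(z-\frac{2iT\mu}{1+|\mu|^2},\,\mu\Big),\qquad T\in\R\setminus\{0\},
\end{equation}
are non-standard automorphisms. Here $z\in\C$, and $\mu$ lies in the closed unit disc $\DD$.

Our main result settles the question for all compact surfaces. Nothing is assumed about the geodesic flow, the topology or the shape of the boundary.

\begin{theorem}\label{thm_main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be compact surfaces and let $\Phi\colon Z_1\to Z_2$ be a biholomorphism. Then the two surfaces are homothetic. Moreover, $\Phi$ is standard unless $(M_1,g_1)$ is a flat torus, a round sphere or a closed round hemisphere.
\end{theorem}

Each of the three exceptions occurs.

\begin{theorem}\label{thm_groups}
In the exceptional cases the group of biholomorphisms $Z\to Z$ is $\Aut(Z)=\mathcal G\rtimes\{\Id,a\}$, where
\[
\mathcal G\cong\begin{cases}
\mathrm{Isom}^+(M,g)\times\R&\text{for a flat torus},\\
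\mathrm{PSL}(2,\C)&\text{for a round sphere},\\
\C^*&\text{for a round hemisphere}.
\end{cases}
\]
\end{theorem}

The method also applies to non-compact surfaces. We say that a surface has \emph{hyperbolic type} if the universal cover of its interior is conformal to the open disc. This holds for every metric as soon as $\pi_1(M)$ is non-abelian.

\begin{theorem}\label{thm_open}
Let $(M_1,g_1)$ have hyperbolic type. Suppose that it is complete and without boundary, or that it has no non-zero Killing field of bounded length. Then every biholomorphism from $Z_1$ onto a transport twistor space is standard.
\end{theorem}

Without a hypothesis of this kind, the twistor space need not even determine the metric.

\begin{theorem}\label{thm_example}
There are two real analytic, rotationally symmetric metrics on the open disc that are not homothetic and whose transport twistor spaces are biholomorphic. Both can be taken bi-Lipschitz to the open round hemisphere, with constant arbitrarily close to $1$.
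\end{theorem}

\begin{remark}
If the areas or the (non-zero) boundary lengths agree, then $C=\pm1$ in \eqref{standard}. Thus Theorem \ref{thm_main} contains Theorems 1 and 2 of \cite{BMP24}. Among complete surfaces without boundary, Theorems \ref{thm_main} and \ref{thm_open} cover all conformal types except $\C$ and $\C^*$. We do not obtain a classification for these two.
\end{remark}

The arguments in \cite{BMP24} go through scattering rigidity and marked length spectrum rigidity. We use neither, and argue as follows.
\begin{itemize}[itemsep=3pt]
\item The symplectic form on the space of geodesics extends to a meromorphic $2$-form $\Omega$ on $Z$. By Schwarz reflection in the fibres, the ratio of $\Phi^*\Omega_2$ and $\Omega_1$ is determined, up to a constant, by a Killing field $Y$.
\item If $Y=0$, the only obstruction to $\Phi$ being standard is a real number $T$, the period of a closed $1$-form along the fibres of $SM_1$.
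\item If $Y$ or $T$ is non-zero, we iterate the automorphism
\begin{equation}\label{Psi}
\Psi=a_1\circ\Phi^{-1}\circ a_2\circ\Phi\in\Aut(Z_1).
\end{equation}
On a torus with $T\ne0$ this rules out conjugate points. For $Y\neq0$ it gives a functional equation for an Abel transform of the profile of a surface of revolution. Smoothness at the equator leaves only the round solution, and the other solutions lead to Theorem \ref{thm_example}.
\end{itemize}

\subsection{Relationship to earlier work}
To our knowledge, simple and Anosov surfaces are the only classes for which biholomorphism rigidity was known. Comparing the two transverse symplectic forms of an orbit equivalence is a familiar way of producing first integrals, see Matveev and Topalov \cite{MT98}. In the Anosov case of \cite{BMP24} this integral is constant by transitivity, and the closed $1$-form mentioned above already appears there, on $SM$. What we add is that both objects can be controlled through their continuations into the fibres of $Z$.

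Meromorphic $2$-forms like $\Omega$ were used for Zoll metrics by LeBrun and Mason \cite{LM02,LM10}, and for Zoll magnetic systems by Bohr and Paternain \cite{BP26}. The latter article also shows that rigidity fails for magnetic twistor spaces. The existence of the M\"obius action in Theorem \ref{thm_groups} follows readily from the blow-down to $\C P^1\times\C P^1$ in \cite{LM10,BP26}; the new point is that there are no further automorphisms. In proving Theorem \ref{thm_example} we construct blow-down maps into $\C^2$ in the spirit of \cite{BMP26,MQ25}, and we borrow from \cite{BP26} the use of blow-ups to obtain smoothness at the boundary.

We were guided by the view, taken in \cite{LM10} for Zoll structures, that a surface is time-symmetric initial data for a Lorentzian Einstein--Weyl space. In that picture $\Psi$ is a product of two time reflections and $T$ is the Toda time coordinate (cf.~\cite[Section 4.2]{GM26}). The proofs make no use of this interpretation.

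\subsection*{Organisation of the article}
After fixing notation in Section \ref{sec_prelim}, we introduce $Y$ and $T$ for arbitrary surfaces in Section \ref{sec_inv}. Section \ref{sec_compact} contains the proofs of Theorems \ref{thm_main} and \ref{thm_groups}. Theorems \ref{thm_open} and \ref{thm_example} occupy Sections \ref{sec_open} and \ref{sec_example}.

\section{Preliminaries}\label{sec_prelim}

We write $K$ for the Gaussian curvature, $dA$ for the area form and $v^\perp=i\cdot v$ for the rotation of $v$ by $\pi/2$. The projection is $\pi\colon Z\to M$ and its fibres are $Z_x$. We identify $M$ with the zero section and put $Z^\times=Z\setminus M$. On $SM$ we use the geodesic vector field $X$, the vertical field $V$ and $H=[V,X]$. They preserve the Liouville measure and satisfy $[X,H]=KV$.

\subsection{The meromorphic 2-form}
An isothermal chart with $g=e^{2\sigma}|dz|^2$ gives coordinates $(z,\mu)$ on $Z$, where $\mu=e^\sigma dz(v)\in\DD$. The bundle $\D$ of $(0,1)$-vectors is spanned by $\partial_{\bar\mu}$ and
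\[
\mu^2\partial_z+\partial_{\bar z}+(\mu^2\sigma_z-\sigma_{\bar z})(\bar\mu\partial_{\bar\mu}-\mu\partial_\mu),
\]
see \cite[Section 4]{BP23}. The intersection $\D\cap\bar\D$ equals $\C X$ on $SM$ and is zero elsewhere. By continuity a biholomorphism preserves $\D$ up to the boundary. Forms that annihilate $\D$ are called $(1,0)$-forms.

On $Z^\times$ we define
\begin{gather*}
\alpha=\frac{e^\sigma}{2}\Big(\frac{dz}{\mu}+\mu\,d\bar z\Big),\qquad
\beta=\frac{e^\sigma}{2i}\Big(\frac{dz}{\mu}-\mu\,d\bar z\Big),\\
\psi=\frac1i\Big(\frac{d\mu}{\mu}+\sigma_z\,dz-\sigma_{\bar z}\,d\bar z\Big).
\end{gather*}
These forms are independent of the chart. Indeed, $\Re\psi$ is the Levi-Civita connection form at $v/|v|$, we have $\Im\psi=-d\log|v|$, and
\begin{equation}\label{polar}
\alpha=\cc\,e+i\sn\,e^\perp,\qquad i\beta=\sn\,e+i\cc\,e^\perp.
\end{equation}
Here $(e,e^\perp)$ is the coframe of $T_xM$ dual to $(v/|v|,v^\perp/|v|)$, and
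\[
\cc=\tfrac12(|v|^{-1}+|v|),\qquad \sn=\tfrac12(|v|^{-1}-|v|).
\]
On $SM$ the forms $\alpha,\beta,\psi$ restrict to the real coframe dual to $X,H,V$. Differentiating $\alpha+i\beta=e^\sigma\mu^{-1}dz$ and $\alpha-i\beta=e^\sigma\mu\,d\bar z$ shows that
\begin{equation}\label{structure}
\Omega:=d\alpha=\psi\wedge\beta\qquad\text{and}\qquad d\beta=\alpha\wedge\psi\qquad\text{on }Z^\times.
\end{equation}

The forms $\mu\beta$ and $\mu\psi$ are smooth across $\mu=0$, and at every point of the chart they are a basis of the $(1,0)$-forms. At $\mu=0$ they are multiples of $dz$ and $d\mu$. Hence $\mu^2\Omega$ is a smooth, nowhere vanishing $(2,0)$-form. Being closed, $\Omega$ is holomorphic on $Z^\circ\setminus M$. The standard map \eqref{standard} satisfies $\Phi^*\alpha_2=C\alpha_1$, and in particular $a^*\alpha=-\alpha$.

\subsection{Killing fields}
For a vector field $Y$ on $M$ we put
\[
p_Y=\frac{e^\sigma}{2}\Big(\frac{dz(Y)}{\mu}+\mu\,d\bar z(Y)\Big)\in C^\infty(Z^\times).
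\]
This extends the function $g(Y,v)$ from $SM$. If $Y$ is a Killing field, its natural lift $\tilde Y$ to $Z$ preserves $\alpha$, and $p_Y=\alpha(\tilde Y)$. Cartan's formula gives
\begin{equation}\label{hamilton}
\iota_{\tilde Y}\Omega=-dp_Y,
\end{equation}
so $p_Y$ is holomorphic. If $Y\not\equiv0$, the zeros of $\tilde Y$ are the points $(x,0)$ with $Y(x)=0$. Away from them $p_Y$ is a continuous map to $\hat\C=\C\cup\{\infty\}$, equal to $\infty$ exactly on $M$.

\subsection{The action on the circle bundle}
The following observations are from \cite{BMP24}. We recall the proof, since it needs no assumption on the metrics.

\begin{lemma}\label{lem_circle}
A biholomorphism $\Phi\colon Z_1\to Z_2$ restricts to a diffeomorphism $\phi\colon SM_1\to SM_2$ that preserves the distributions $\R X$ and $\ker\beta=\R X\oplus\R V$. For $x\in\partial M_1$ it maps $S_xM_1$ onto a fibre over $\partial M_2$, and it takes the two vectors tangent to $\partial M_1$ to the two vectors tangent to $\partial M_2$.
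\end{lemma}

\begin{proof}
Both $SM$ and $\R X$ can be read off from $\D\cap\bar\D$, and at points of $SM$ the real $(1,0)$-forms are the real multiples of $\beta$. This gives the first claim. The field $X$ is tangent to $\partial SM$ exactly at the vectors tangent to $\partial M$. At all other points of $\partial SM$ we have $\ker\beta\cap T\partial SM=\R V$, so by continuity $\phi$ preserves $\R V$ along $\partial SM$.
\end{proof}

\section{Two invariants of a biholomorphism}\label{sec_inv}

In this section $\Phi\colon Z_1\to Z_2$ is a biholomorphism between the twistor spaces of two arbitrary surfaces.

\subsection{The Killing field}

\begin{proposition}\label{prop_killing}
There are a constant $C\in\R\setminus\{0\}$ and a Killing field $Y$ on $(M_1,g_1)$, with $|Y|<1$ everywhere, such that
\[
\Phi^*\Omega_2=\frac{C}{(1+p_Y)^2}\,\Omega_1.
\]
\end{proposition}

\begin{proof}
Since $\mu^2\Omega$ is a frame for the $(2,0)$-forms, we have $\Omega_1=F\,\Phi^*\Omega_2$ for a function $F\in C^\infty(Z_1^\times)$. Near any point of $Z_1$ it has the form
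\begin{equation}\label{Flocal}
F=\Big(\frac{\mu_2\circ\Phi}{\mu_1}\Big)^2u,\qquad u\text{ smooth and nowhere zero}.
\end{equation}
As a quotient of holomorphic $2$-forms, $F$ is annihilated by $\D$ on a dense set, and hence on all of $Z_1^\times$. Both forms restrict to real, nowhere vanishing forms on $SM_1$. So $F$ is real there and has a constant sign $\epsilon$.

Fix $x\in M_1$. On the open disc in $Z_{1,x}$ the function $\epsilon F$ is meromorphic, and its only possible pole is at $0$ and has order at most $2$. By \eqref{Flocal} it has a continuous square root on a punctured neighbourhood of each point, so its zeros and poles have even order. Thus $\epsilon F=h^2$, where $h$ is meromorphic with at most a simple pole at $0$, and $h$ is continuous up to the unit circle and positive there. By Schwarz reflection,
\[
h=\bar h_1\mu^{-1}+h_0+h_1\mu,\qquad h_0>0,\quad h_1\in\C.
\]
On $SM_1$ the function $h=\sqrt{\epsilon F}$ is smooth. Therefore $h=h_0+p_{Y_0}$ for a smooth function $h_0$ and a smooth vector field $Y_0$ on $M_1$, with $|Y_0|<h_0$. Since $X\in\D$,
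\[
0=Xh=dh_0(v)+g_1(\nabla_vY_0,v)\qquad\text{on }SM_1.
\]
The odd and even parts in $v$ vanish separately, so $h_0$ is constant and $Y_0$ is Killing. Now take $Y=Y_0/h_0$ and $C=\epsilon h_0^{-2}$.
\end{proof}

The pair $(C,Y)$ is determined by the restriction of $\Phi^*\Omega_2$ to $SM_1$, and we call $Y$ the \emph{Killing field of $\Phi$}. If $Y=0$, we may compose $\Phi$ with the standard map $(x,v)\mapsto(x,Cv)$ onto the twistor space of $(M_2,C^{-2}g_2)$ and arrange that
\begin{equation}\label{symplectic}
\Phi^*\Omega_2=\Omega_1.
\end{equation}

\subsection{The period}
For the rest of this section we assume \eqref{symplectic}. Then $\Phi(M_1)=M_2$ by \eqref{Flocal}, and
\[
\omega=\Phi^*\alpha_2-\alpha_1
\]
is a closed $1$-form on $Z_1^\times$ that is real on $SM_1$. The \emph{period} of $\Phi$ is
\[
T=T(\Phi)=\frac1{2\pi}\int_{S_xM_1}\omega\in\R,
\]
which does not depend on $x$. As $SM_1$ is a deformation retract of $Z_1^\times$, there is a unique $G\in C^\infty(Z_1^\times,\R)$ with
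\[
dG=\Im\omega,\qquad G|_{SM_1}=0.
\]

We now restrict everything to a fibre $Z_{1,x}\cong\DD$ over an interior point. There $\alpha_1$ vanishes, so $\omega=\Phi^*\alpha_2$. Let $f=\pi_2\circ\Phi\colon\DD\to M_2$. Since $d\Phi$ is complex linear and preserves the tangent spaces of the zero sections,
\[
z_2\circ\Phi=z_0+k\mu+O(|\mu|^2),\qquad\mu_2\circ\Phi=b\mu+O(|\mu|^2),\qquad b\ne0.
\]
Inserting this into $\alpha_2$ gives $\omega=\frac{k}{2b}e^{\sigma_2(z_0)}\,d\mu/\mu+O(1)$. Integration over small circles then shows that
\begin{equation}\label{residue}
T=\frac{ik}{2b}e^{\sigma_2(z_0)},\qquad\omega=T\frac{d\mu}{i\mu}+O(1),\qquad G=-T\log|\mu|+O(1),
\end{equation}
with errors that are locally uniform in $x$.

We keep the symbols $\cc,\sn,e,e^\perp$ for the pull-backs of these objects from $Z_2$ to $\DD\setminus\{0\}$, and put $\tau=\sn/\cc=(1-|\Phi|^2)/(1+|\Phi|^2)$. The function $\tau$ is smooth on $\DD$, positive inside, and vanishes to first order on $\partial\DD$. Let $\star$ be the Hodge star of $\DD$. As $\Phi^*\beta_2$ is a $(1,0)$-form, \eqref{polar} gives $\star(\sn\,e)=\cc\,e^\perp$. Together with $\Re\omega=\cc\,e$ and $dG=\sn\,e^\perp$, this yields
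\begin{gather}
\Re\omega=-\tau^{-2}\star dG,\qquad\dv(\tau^{-2}\nabla G)=0,\label{pde}\\
\Re\omega\wedge dG=\tau^{-2}\,dG\wedge\star dG=\cc\,\sn\,f^*dA\label{jacobian}
\end{gather}
on $\{0<|\mu|<1\}$, where $\dv$ and $\nabla$ are Euclidean. Similar relations between the real and imaginary parts of a complex eikonal are studied in \cite{MT06}.

\begin{proposition}\label{prop_zero}
If $T=0$, then $\Phi$ is the lift of an orientation preserving isometry. Moreover, $T=0$ whenever $\partial M_1\neq\emptyset$, and whenever $M_1$ is closed and not a torus.
\end{proposition}

\begin{proof}
Let $T=0$. On each interior fibre $G$ and $\omega$ are bounded, so by Stokes' theorem
\[
\int_{\epsilon<|\mu|<1}\Re\omega\wedge dG=\int_{|\mu|=\epsilon}G\Re\omega\longrightarrow0\qquad(\epsilon\to0).
\]
By \eqref{jacobian} and \eqref{pde} the form $\omega$ vanishes on the fibre. Hence so do $e$ and $e^\perp$, and $f$ is constant. By continuity $\Phi$ sends every fibre onto a fibre. It therefore covers the biholomorphism $\varphi=\Phi|_{M_1}$ of Riemann surfaces, and by the Schwarz lemma it is a rotation on each fibre. In particular it commutes with the antipodal maps, and $a^*\omega=-\omega$.

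On the other hand, $\omega$ is closed and vanishes on vertical vectors, so it is the pull-back of a form on $M_1$ and $a^*\omega=\omega$. Thus $\Phi^*\alpha_2=\alpha_1$. In charts where $\varphi=\Id$ and $\mu_2\circ\Phi=b(z)\mu_1$ with $|b|=1$, this says that $e^{\sigma_2}=be^{\sigma_1}$. So $b=1$ and $\sigma_1=\sigma_2$, which is the first claim.

If $x\in\partial M_1$, then $\omega$ vanishes on $S_xM_1$ by Lemma \ref{lem_circle}. If $M_1$ is closed with $\chi(M_1)\ne0$, then the fibre is zero in $H_1(SM_1,\R)$. In both cases $T=0$.
\end{proof}

\subsection{Non-zero period}

\begin{lemma}\label{lem_double}
The period is additive under composition. The automorphism $\Psi$ in \eqref{Psi} preserves $\Omega_1$, fixes $M_1$ pointwise, acts as the identity on the normal bundle of $M_1$, and has period $2T(\Phi)$.
\end{lemma}

\begin{proof}
A biholomorphism that preserves the zero sections acts complex linearly on their normal bundles. It therefore preserves the class of a fibre circle in $H_1(Z^\times)$, and additivity follows. The antipodal map fixes $M$ and acts by $-1$ on the normal bundle and on $\Omega$, which gives the next three claims. Finally,
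\[
(a_1\circ\Phi^{-1}\circ a_2)^*\alpha_1-\alpha_2=-a_2^*\big((\Phi^{-1})^*\alpha_1-\alpha_2\big),
\]
so $a_1\circ\Phi^{-1}\circ a_2$ has period $-T(\Phi^{-1})=T(\Phi)$.
\end{proof}

\begin{lemma}\label{lem_positive}
Suppose that $T>0$. Then $G>0$ off $SM_1$, and $\omega(V)>0$ on $SM_1$. For each $x\in M_1$ the map $f$ is an orientation preserving local diffeomorphism on the open disc $\DD^\circ$.
\end{lemma}

\begin{proof}
We work on one fibre, with $\mu=re^{i\theta}$. The function $G$ solves \eqref{pde}, vanishes at $r=1$ and tends to $+\infty$ at $0$. By the strong maximum principle it is positive in between. For large $N$ the function $B=\tau^3+N\tau^4$ satisfies
\[
\dv(\tau^{-2}\nabla B)=(3+4N\tau)\Delta\tau+4N|\nabla\tau|^2>0\qquad\text{on }\{0<\tau\le1/N\}.
\]
Choose $\epsilon>0$ with $G\ge\epsilon B$ on $\{\tau=1/N\}$. By the maximum principle the same inequality holds on $\{\tau\le1/N\}$. The first equation in \eqref{pde} gives $-r\partial_rG=\tau^2\Re\omega(\partial_\theta)$, so along each radius
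\[
G=\frac{\omega(V)}{3|\partial_r\tau|}\bigg|_{r=1}\tau^3+O(\tau^4).
\]
Comparing with $\epsilon B$ we obtain $\omega(V)>0$.

Next let $w=\mu\,\partial_\mu G$. By \eqref{pde}, an estimate $|\partial_{\bar\mu}w|\le C|w|$ holds locally on $\{0<r<1\}$. The similarity principle \cite[Chapter III]{Vek62} says that such a function is locally the product of a holomorphic function and a nowhere vanishing continuous one. Hence the zeros of $w$ are isolated and have positive index. For $r$ close to $0$ or to $1$ we have $2\Re w=r\partial_rG<0$, by \eqref{residue} and by the previous paragraph. So $w$ has winding number zero on these circles, and it has no zeros. Now \eqref{jacobian} gives $f^*dA>0$ for $0<r<1$. At $r=0$ the same holds because $k\neq0$.
\end{proof}

\section{Biholomorphism rigidity for compact surfaces}\label{sec_compact}

In view of Section \ref{sec_inv}, it remains to treat tori with $T\neq0$, and the case $Y\neq0$.

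\subsection{Tori}
We detect conjugate points by means of a test function.

\begin{lemma}\label{lem_test}
If a closed surface has conjugate points, then there is $\chi\in C^\infty(SM,\R)$ such that $(X^2+K)\chi$ is non-negative and not identically zero.
\end{lemma}

\begin{proof}
Let $(\varphi_t)$ be the geodesic flow. Choose $v_0\in SM$ whose geodesic has conjugate points, and a small open disc $\Sigma\ni v_0$ transverse to $X$. For $v\in\Sigma$ let $j_v\colon\R\to\R^2$ be the solution of
\[
\ddot j+K(\pi\varphi_tv)\,j=0,\qquad j(0)=(1,0),\quad\dot j(0)=(0,1).
\]
The argument of $j_{v_0}$ is strictly increasing and gains $\pi$ between consecutive conjugate points. So there are times $t_1,t_2,t_3$ such that $0$ lies in the interior of the triangle with vertices $j_{v_0}(t_i)$. Take bump functions $\eta_i\ge0$ of integral one, concentrated near $t_i$. After shrinking $\Sigma$, barycentric coordinates give smooth functions $c_i>0$ on $\Sigma$ with
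\[
\sum_ic_i(v)\int\eta_i(t)j_v(t)\,dt=0.
\]
Let $0\le\eta\in C_c^\infty(\Sigma)$ be non-zero, and let $\chi_0(v,t)$ be the solution of
\[
\partial_t^2\chi_0+K(\pi\varphi_tv)\,\chi_0=\eta(v)\sum_ic_i(v)\eta_i(t)
\]
that vanishes for $t\ll0$. The right-hand side is orthogonal to all solutions of the homogeneous equation, so $\chi_0\in C_c^\infty(\Sigma\times\R)$. The map $(v,t)\mapsto\varphi_t(v)$ is a local diffeomorphism that takes $\partial_t$ to $X$. We obtain $\chi$ by summing $\chi_0$ over the fibres of this map.
\end{proof}

\begin{proposition}\label{prop_torus}
Let $M_1$ be a torus and suppose that $\Phi$ satisfies \eqref{symplectic} with $T(\Phi)\ne0$. Then $g_1$ is flat.
\end{proposition}

\begin{proof}
We drop the index $1$. By Lemma \ref{lem_double}, after passing to the inverse if necessary, there is $\Psi\in\Aut(Z)$ that preserves $\Omega$ and has positive period. Let $\phi=\Psi|_{SM}$ and $\omega_n=(\phi^n)^*\alpha-\alpha$.

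\step{Step 1 (The differential)}
By Lemma \ref{lem_circle} there are functions $\lambda,y,q,\rho$ on $SM$ with
\[
d\phi(X)=\lambda X,\qquad d\phi(V)=yV+qX,\qquad\phi^*\beta=\rho\beta.
\]
Evaluating $\phi^*(\psi\wedge\beta)=\psi\wedge\beta$ on $(V,H)$ gives $y\rho=1$. Evaluating $\phi^*(\alpha\wedge\psi)=d(\rho\beta)$ on $(X,V)$ gives $\lambda y=\rho$. Thus $\lambda=y^{-2}$, and this is also the Jacobian of $\phi$ with respect to the Liouville form $\alpha\wedge\Omega$.

Lemma \ref{lem_positive} says that $q=\omega_1(V)>0$. On each fibre, $\Psi^*\psi$ is a $(1,0)$-form with imaginary part $-d\log|\Psi|$. Hence $y=\partial_r\log|\Psi|$ at $r=1$, which is positive. By compactness, $\delta:=\min(q/y)>0$.

\step{Step 2 (Growth under iteration)}
Write $d\phi^n(V)=y_nV+q_nX$. The chain rule gives $y_n=y_{n-1}\cdot(y\circ\phi^{n-1})$ and
\[
y_n^2q_n=y_{n-1}^2q_{n-1}+y_n^3\cdot\big((q/y)\circ\phi^{n-1}\big).
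\]
Therefore $y_n^2q_n\ge\delta\sum_{k=1}^ny_k^3$. In particular $q_n\ge\delta y_n$, and so
\[
q_n^3\ge\delta^2y_n^2q_n\ge\delta^3\sum_{k=1}^ny_k^3.
\]
Since $y_k^{-2}$ is the Jacobian of $\phi^k$,
\begin{equation}\label{mass}
\int_{SM}y_k^{-2}=\mathrm{Vol}(SM)\qquad\text{for all }k.
\end{equation}
By Fatou's lemma $\liminf_ky_k^{-2}$ is finite almost everywhere. At such points $\sum_ky_k^3$ diverges, so $q_n\to\infty$ almost everywhere.

\step{Step 3 (Absence of conjugate points)}
The form $\omega_n$ is closed, with $\omega_n(V)=q_n$ and $\omega_n(X)=y_n^{-2}-1$. Evaluating $d\omega_n=0$ on $(V,X)$ and on $(X,H)$ gives
\[
\omega_n(H)=V(y_n^{-2})-Xq_n,\qquad Kq_n=X\big(\omega_n(H)\big)-H(y_n^{-2}).
\]
Hence $(X^2+K)q_n=(XV-H)y_n^{-2}$. If there were conjugate points, we could pair this identity with the function $\chi$ from Lemma \ref{lem_test}:
\[
\int_{SM}q_n\,(X^2+K)\chi=\int_{SM}y_n^{-2}\,(VX+H)\chi.
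\]
The right-hand side is bounded by \eqref{mass}, while the left-hand side tends to $\infty$ by Step 2 and Fatou's lemma. So there are no conjugate points. By Hopf's theorem \cite{Hop48}, a $2$-torus without conjugate points is flat.
\end{proof}

\subsection{Non-zero Killing field}
For $s\in(-1,1)$ we write
\[
m_s(\lambda)=\frac{\lambda+s}{1+s\lambda}.
\]
These are the M\"obius maps that restrict to increasing bijections of $[-1,1]$. In the variable $\artanh\lambda$ they are translations.

\begin{lemma}\label{lem_boost}
Let $M_1$ be compact and suppose that the Killing field of $\Phi$ is non-zero. Let $Y$ be its positive multiple with $\max|Y|=1$, and put $p=p_Y$. Then, with $\Psi$ as in \eqref{Psi}:
\begin{enumerate}[label=\rm(\roman*)]
\item along $\partial M_1$ the field $Y$ has length one and is tangent to $\partial M_1$;
\item $\Psi_*\tilde Y=\tilde Y$ and $p\circ\Psi=m\circ p$, where $m=m_t$ for some $t\in(0,1)$;
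\item every zero $o$ of $\tilde Y$ is fixed by $\Psi$, and $\det_\C d\Psi_o=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the Killing fields of $\Phi$ and $\Phi^{-1}$ as $sY$ and $-s_2Y_2$, where $s,s_2\in(0,1)$ and $\max|Y_2|=1$. Let $p_2=p_{Y_2}$. Applying Proposition \ref{prop_killing} to both maps shows that $(1+sp)(1-s_2\,p_2\circ\Phi)$ is a positive constant. So $p_2\circ\Phi$ is an increasing real M\"obius function of $p$, with pole at $-1/s$. Both $p$ and $p_2$ have range $[-1,1]$ on the circle bundles, and thus
\begin{equation}\label{pp}
p_2\circ\Phi=m_s(p),\qquad\Phi^*\Omega_2=C'\,m_s'(p)\,\Omega_1
\end{equation}
for a constant $C'\neq0$. On $Z^\circ\setminus M$ a real vector is determined by its contraction with $\Omega$. Therefore \eqref{hamilton} and \eqref{pp} give $\Phi_*\tilde Y=C'\tilde Y_2$.

If $v$ is a unit vector tangent to $\partial M_1$, then $\Phi(-v)=-\Phi(v)$ by Lemma \ref{lem_circle}. With $\lambda=g_1(Y,v)$ we obtain
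\[
0=m_s(\lambda)+m_s(-\lambda)=\frac{2s(1-\lambda^2)}{1-s^2\lambda^2}.
\]
As $|Y|\le1$, this forces $Y=\pm v$ and proves (i). The antipodal maps preserve $\tilde Y$ and $\tilde Y_2$ and change the signs of $p$ and $p_2$. This gives (ii), with $m=m_s\circ m_s$.

For (iii), note that $o$ is an interior point by (i). Its image $\Phi(o)$ is a zero of $\tilde Y_2$ and so lies on $M_2$. Both $a_1$ and $\Phi^{-1}\circ a_2\circ\Phi$ therefore fix $o$, and their differentials there have eigenvalues $1$ and $-1$.
\end{proof}

\begin{proposition}\label{prop_round}
If $M_1$ is compact and the Killing field of $\Phi$ is non-zero, then $(M_1,g_1)$ is a round sphere or a round hemisphere.
\end{proposition}

\begin{proof}
We drop the index $1$, take $Y,p,m,\Psi$ from Lemma \ref{lem_boost}, and now write $f=|Y|$.

\step{Step 1 (Level curves)}
For $\lambda\in(0,\infty)$ consider the complex curve $\Gamma_\lambda=\{p=\lambda\}\setminus SM$. Writing $v=\zeta\cdot Y/f$, we have $p=f(\zeta+\zeta^{-1})/2$. So $\Gamma_\lambda$ is the graph, over $\{0<f<\lambda\}$, of a positive multiple of $Y$, and on it $\cc=\lambda/f$ and $\sn=\sqrt{\lambda^2-f^2}/f$. The field $\tilde Y$ is tangent to $\Gamma_\lambda$, and $\beta$ restricts to a $(1,0)$-form. By \eqref{polar}, the conformal metric on $\Gamma_\lambda$ in which $\tilde Y$ has length one is
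\[
h_\lambda=\frac1{f^2}\Big(e^2+\frac{\lambda^2}{\lambda^2-f^2}(e^\perp)^2\Big).
\]
By Lemma \ref{lem_boost}(ii), $\Psi$ is an isometry from $(\Gamma_\lambda,h_\lambda)$ onto $(\Gamma_{m(\lambda)},h_{m(\lambda)})$.

Suppose that $Y$ has no zero. Then for $\lambda>1$ the area of $\Gamma_\lambda$ is
\[
\int_M\frac{\lambda\,dA}{f^2\sqrt{\lambda^2-f^2}},
\]
which is finite and strictly decreasing in $\lambda$. This is impossible, because $1<m(\lambda)<\lambda$. So $Y$ has a zero $x_0$. Since $Y$ is tangent to the boundary, it generates an isometric circle action with a fixed point, and $M$ is a sphere or a disc of revolution:
\[
g=dr^2+f(r)^2d\vartheta^2,\qquad Y=\partial_\vartheta,\qquad0\le r\le\ell,
\]
where $r$ is the distance from $x_0$. We have $f(\ell)=0$ for a sphere and $f(\ell)=1$ for a disc. Rescaling $g$ and $Y$ so that $|Y|$ is unchanged, we arrange that $f'(0)=1$.

\step{Step 2 (A functional equation)}
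For $0<\lambda\le1$ let $r_\lambda$ be the smallest solution of $f(r)=\lambda$. For $\lambda<1$, the component of $\Gamma_\lambda$ that has $o=(x_0,0)$ in its closure is a flat cylinder lying over $\{0<r<r_\lambda\}$. Its part outside the circle over radius $r$ has height
\[
D_\lambda(r)=\int_r^{r_\lambda}\frac{\lambda\,dr}{f\sqrt{\lambda^2-f^2}}\in(0,\infty].
\]
Since $\Psi$ fixes $o$ and preserves $\tilde Y$, it maps this circle to the circle in $\Gamma_{m(\lambda)}$ over some radius $r^*$, and $D_{m(\lambda)}(r^*)=D_\lambda(r)$.

Choose an isothermal chart centred at $x_0$ with $\sigma(0)=0$ and $dz(Y)=\pm iz$, and put $\xi=\pm iz/2$. Along a curve through $o$ with velocity $(\dot\xi,\dot\mu)$, $\dot\mu\neq0$, the function $p$ tends to $\dot\xi/\dot\mu$. Hence $d\Psi_o$ acts on the slope $\xi/\mu$ by $m$. As its determinant is one,
\[
d\Psi_o=\pm\frac1{\sqrt{1-t^2}}\begin{pmatrix}1&t\\t&1\end{pmatrix},
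\]
and this matrix preserves $\mu^2-\xi^2$. On $\Gamma_\lambda$ we have $|\mu^2-\xi^2|^{1/2}\sim r\sqrt{1-\lambda^2}/(2\lambda)$ as $r\to0$. It follows that
\[
J(\lambda):=\lim_{r\to0}\Big(D_\lambda(r)+\log\frac{r\sqrt{1-\lambda^2}}{2\lambda}\Big)\in(-\infty,\infty]
\]
satisfies
\begin{equation}\label{functional}
J\circ m=J\qquad\text{on }(0,1).
\end{equation}

\step{Step 3 (Smoothness at the equator)}
We claim that $J(\lambda)$ has a limit in $[-\infty,\infty]$ as $\lambda\to1$. Put $u=1-f^2$ and $\epsilon=\sqrt{1-\lambda^2}$, and fix $r_0<r_1$ close to $r_1$. Up to a term with a finite limit, $J(\lambda)$ equals
\[
D_\lambda(r_0)+\log\epsilon,\qquad\text{where}\quad D_\lambda(r_0)=\int_{r_0}^{r_\lambda}\frac{\lambda\,dr}{f\sqrt{u-\epsilon^2}}.
\]
The function $u$ is smooth on $[r_0,r_1]$ and vanishes only at $r_1$. There are three cases.

If $u'(r_1)\ne0$, then $D_\lambda(r_0)$ stays bounded and $J\to-\infty$.

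If $u'(r_1)=0$ and $u''(r_1)>0$, then $y=\sqrt u$ is a smooth coordinate on $[r_0,r_1]$. For a smooth function $B$ we get
\[
D_\lambda(r_0)=\lambda\int_\epsilon^{y(r_0)}\frac{B(y)\,dy}{\sqrt{y^2-\epsilon^2}}=-B(0)\log\epsilon+\mathrm{const}+o(1),
\]
as one sees by writing $B(y)=B(0)+yB_1(y)$. The claim follows in this case too.

If $u'(r_1)=u''(r_1)=0$, choose $r_0$ such that $|u''|\le1/8$ on $[r_0,r_1]$. At a point where $u'<0$ we have $r-8u'(r)\le r_1$, and Taylor's formula gives $0\le u(r-8u'(r))\le u(r)-4u'(r)^2$. So $-2u'\le\sqrt u$ on $[r_0,r_1]$, and
\[
D_\lambda(r_0)\ge\int_{r_0}^{r_\lambda}\frac{dr}{\sqrt u}\ge-2\int_{r_0}^{r_\lambda}\frac{u'}u\,dr=2\log\frac{u(r_0)}{\epsilon^2}.
\]
Thus $J\to+\infty$, and the claim is proved.

Since $m^n(\lambda)\to1$ for all $\lambda\in(0,1)$, equation \eqref{functional} now shows that $J$ is constant.

\step{Step 4 (Abel inversion)}
Let $[0,r_*)$ be the maximal interval on which $f'>0$. Using $y=f(r)$ as a coordinate there, write
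\[
dr=\big((1-y^2)^{-1/2}+k(y)\big)\,dy,
\]
where $k$ is continuous and $k(y)=O(y^2)$. We have
\[
\int_{y_0}^\lambda\frac{\lambda\,dy}{y\sqrt{\lambda^2-y^2}\sqrt{1-y^2}}=\artanh\frac{\sqrt{\lambda^2-y_0^2}}{\lambda\sqrt{1-y_0^2}}=\log\frac{2\lambda}{y_0\sqrt{1-\lambda^2}}+o(1)
\]
as $y_0\to0$. Consequently
\[
J(\lambda)=\int_0^\lambda\frac{\lambda\,k(y)\,dy}{y\sqrt{\lambda^2-y^2}},\qquad0<\lambda<f(r_*).
\]
This tends to $0$ with $\lambda$, so $J\equiv0$. By the injectivity of the Abel transform $k\equiv0$, that is, $f(r)=\sin r$ on $[0,r_*]$. Either $f'(r_*)=0$, or $M$ is a disc and $r_*=\ell$, in which case $f(r_*)=1$. Both alternatives give $r_*=\pi/2$. So the cap $\{r\le r_1\}$ is a round hemisphere.

\step{Step 5 (Conclusion)}
The set $\{p>0\}\cap SM$ is connected, being a bundle of arcs over $\{f>0\}$. Its image under $\Psi^n$ is $\{p>m^n(0)\}\cap SM$, which projects onto $\{f>m^n(0)\}$. These sets are therefore intervals in the variable $r$, and so is their intersection $\{f=1\}$. As $f''(\pi/2)=-1$, this interval is the single point $\pi/2$.

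If $M$ is a disc, then $\ell=\pi/2$ and we are done. If $M$ is a sphere, Steps 2 to 4 at the other pole show that $\{r\ge\pi/2\}$ is a round hemisphere as well. The two curvatures agree by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If the Killing field of $\Phi$ is non-zero, then so is that of $\Phi^{-1}$. By Proposition \ref{prop_round} and Lemma \ref{lem_circle}, the surfaces are then two round spheres or two round hemispheres, and hence homothetic.

Otherwise we may assume \eqref{symplectic}. If $T=T(\Phi)$ vanishes, then $\Phi$ is standard by Proposition \ref{prop_zero}. If $T\ne0$, then $M_1$ is a flat torus by Propositions \ref{prop_zero} and \ref{prop_torus}. Over the flat plane, $w=z-\mu^2\bar z$ and $\mu$ are holomorphic coordinates on $Z^\circ$, in which
\[
\Omega=\frac{dw\wedge d\mu}{2\mu^2},\qquad S_T(w,\mu)=(w-2iT\mu,\mu).
\]
So $S_T$ preserves $\Omega$, and it has period $T$ by \eqref{residue}. Then $\Phi\circ S_{-T}$ has period zero and is standard. In particular the surfaces are homothetic in this case too.
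\end{proof}

\subsection{The exceptional automorphisms}

\begin{proof}[Proof of Theorem \ref{thm_groups}]
On a compact surface a standard automorphism has $C=\pm1$. For a flat torus we have just seen that every automorphism is the composition of a standard one with some $S_T$. The $S_T$ form a one-parameter group that commutes with the lifts of orientation preserving isometries, and $a\circ S_T\circ a=S_{-T}$. This settles the first case.

\step{Step 1 (The M\"obius action)}
Let $M=S^2\subset\R^3$, so that $v^\perp=x\times v$. Define $n_\pm\colon Z\to S^2$ by
\[
n_\pm=w\pm\tau x,\qquad w=\frac{2v^\perp}{1+|v|^2},\qquad\tau=\frac{1-|v|^2}{1+|v|^2}.
\]
In a stereographic chart $n_+=(z+i\mu)/(1-i\mu\bar z)$. This is annihilated by $\D$ at $z=0$, so $n_+$ is holomorphic by equivariance under rotations. Then $n_-=-n_+\circ a$ is antiholomorphic. The pair $(n_+,n_-)$ is a diffeomorphism from $Z^\circ$ onto the complement of the diagonal in $S^2\times S^2$. Each $A\in\mathrm{PSL}(2,\C)$ thus induces a biholomorphism $\hat A$ of $Z^\circ$ with $n_\pm\circ\hat A=A\circ n_\pm$.

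To see that $\hat A$ is smooth up to $SM$, extend $A$ to a smooth map on $\R^3$ and write
\[
\tfrac12\big(A(n_+)-A(n_-)\big)=\tau\,\xi,\qquad\xi=\frac12\int_{-1}^1dA_{w+t\tau x}(x)\,dt.
\]
The map $\xi$ is smooth on $Z$. It has no zeros, because for $\tau=0$ the vector $x$ is tangent to $S^2$ at $w$. Now $\hat A$ replaces $(x,\tau,w)$ by $\big(\xi/|\xi|,\,\tau|\xi|,\,\frac12(A(n_+)+A(n_-))\big)$, and $v^\perp=w/(1+\tau)$. So $\hat A$ is smooth on $Z$, and so is its inverse.

We obtain an embedding of $\mathrm{PSL}(2,\C)$ into $\Aut(Z)$ under which rotations act by their lifts. Since $a$ acts by $(n_+,n_-)\mapsto(-n_-,-n_+)$, it normalises the image and does not belong to it. For a unit vector $N$, the twistor space of the hemisphere $\{x\cdot N\ge0\}$ is the closure of $\{n_+\cdot N>n_-\cdot N\}$. It is preserved by the group $\C^*$ of M\"obius maps that fix $N$ and $-N$.

\step{Step 2 (There are no others)}
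Let $\Phi$ be an automorphism over the sphere or the hemisphere. Its Killing field is $s\,N\times x$ for some $s\in(-1,1)$ and some unit vector $N$. For the hemisphere, Lemma \ref{lem_boost}(i) allows us to take $N$ to be its centre.

On $SM$ we have $n_+=n_-=x\times v=:n$ and $p_{N\times x}=N\cdot n$. The forms $\Omega|_{SM}$ and $n^*dA$ are constant multiples of each other, as both are rotation invariant with kernel $\R X$. Let $A$ be the dilation with fixed points $\pm N$ that acts on the height $N\cdot n$ by $m_s$. Then $A^*dA=m_s'(N\cdot n)\,dA$, and so
\[
\hat A^*\Omega=\frac{1-s^2}{(1+s\,p_{N\times x})^2}\,\Omega\qquad\text{on }SM.
\]
Hence $\hat A$ and $\Phi$ have the same Killing field, and $\Phi\circ\hat A^{-1}$ multiplies $\Omega$ by a constant. By Proposition \ref{prop_zero} it is standard.
\end{proof}

\section{Biholomorphism rigidity for surfaces of hyperbolic type}\label{sec_open}

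On an open surface the period need not vanish for topological reasons. We use a length--area estimate instead.

\begin{proposition}\label{prop_type}
If $\Phi$ satisfies \eqref{symplectic} and $M_1$ has hyperbolic type, then $T(\Phi)=0$.
\end{proposition}

\begin{proof}
Suppose not. Then $\partial M_1=\emptyset$ by Proposition \ref{prop_zero}. The automorphism $\Psi$ of Lemma \ref{lem_double} fixes the zero section pointwise, so it lifts to an automorphism with the same properties over the universal cover. We may thus assume that $M_1=\DD^\circ$ with metric $e^{2\sigma}|dz|^2$. Passing to the inverse if necessary, we also assume that $T:=T(\Psi)>0$.

Let $\omega_n,G_n,f_n,k_n$ be the objects of Section \ref{sec_inv} for $\Psi^n$ and the fibre over $0$. Since $b=1$, formula \eqref{residue} gives
\begin{equation}\label{kn}
|k_n|=2nTe^{-\sigma(0)}.
\end{equation}
On this fibre put $w=G_n/(nT)$ and $\xi=\Re\omega_n/(nT)$. We have $G_n=\sum_{j<n}G_1\circ\Psi^j$, and $\Psi$ acts trivially on $M_1$ and on its normal bundle. So \eqref{residue} yields a constant $C_0$, independent of $n$, such that
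\begin{equation}\label{robin}
\liminf_{\mu\to0}\big(w+\log|\mu|\big)\ge-C_0.
\end{equation}

By Lemma \ref{lem_positive}, $f_n\colon\DD^\circ\to\DD^\circ$ is a local diffeomorphism, and $f_n(0)=0$. Lift each radius of the target through $f_n$, starting at $0$, for as long as possible. This gives a star-shaped open set $U\subset\DD^\circ$ and a smooth map $\chi\colon U\to\DD^\circ$ with $f_n\circ\chi=\Id$. At the end of a ray of $U$ the lift cannot accumulate inside $\DD^\circ$, since it could then be continued. Hence $W=w\circ\chi$ tends to $0$ at the end of each ray.

For small $\epsilon>0$ let $L=\min_{|z|=\epsilon}W$. Each ray of $U$ contains a segment in $\{|z|>\epsilon\}\cap\{W<L\}$ along which $W$ passes from $L$ to $0$. Applying the Cauchy--Schwarz inequality on these segments and integrating over the angle, we get
\[
2\pi L^2\le\log(1/\epsilon)\int_{\{W<L\}}|dW|^2\,dA.
\]
The Dirichlet integral is conformally invariant, so we may compute it with $g_1$. We have $nT\,dW=\sn\,e^\perp$ and $\sn\le\cc$. By \eqref{jacobian} and the injectivity of $\chi$,
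\[
\int_{\{W<L\}}|dW|^2\,dA\le\int_{\{w<L\}}\xi\wedge dw=2\pi L.
\]
The last equality is Stokes' theorem for $\min(w,L)\,\xi$, using that $\xi$ is closed with period $2\pi$.

Thus $L\le\log(1/\epsilon)$. On the other hand, \eqref{robin} gives $L\ge\log(|k_n|/\epsilon)-C_0+o(1)$ as $\epsilon\to0$. So $|k_n|\le e^{C_0}$ for all $n$, which contradicts \eqref{kn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_open}]
Let $Y$ be the Killing field of the biholomorphism, so that $|Y|<1$. If $M_1$ is complete and without boundary, then $Y$ and $Y^\perp$ are complete. Since $Y$ is a holomorphic vector field, their flows commute, and the orbits of the resulting action are holomorphic maps $\C\to M_1$. These are constant by Liouville's theorem. So $Y=0$ under either hypothesis, and Propositions \ref{prop_type} and \ref{prop_zero} show that the biholomorphism is standard.
\end{proof}

\section{Failure of rigidity for incomplete discs}\label{sec_example}

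We now prove Theorem \ref{thm_example}. The metrics correspond to non-constant solutions of \eqref{functional}, and in suitable coordinates the biholomorphism is linear.

\subsection{Discs of revolution}
Let $h$ be holomorphic on $\DD^\circ$ and real on $(-1,1)$, and suppose that $b(u)=1+u^2h(u^2)$ is positive on $[0,1)$. In polar coordinates $(u,\vartheta)$,
\[
g=b(u)^2du^2+u^2d\vartheta^2
\]
is a real analytic metric on the open unit disc. Let $Y=\partial_\vartheta$, and for $u>0$ write $v=\zeta\cdot Y/u$. In a global isothermal chart with $\arg z=\vartheta$ we have $\mu=i\zeta e^{i\vartheta}$. Put
\[
p=p_Y=\tfrac u2(\zeta^{-1}+\zeta),\qquad\varpi=\tfrac u2(\zeta^{-1}-\zeta),\qquad R(\lambda,y)=\big(1-y^2/\lambda^2\big)^{-1/2}.
\]
Here $\lambda\in\hat\C\setminus[-y,y]$, and we take the branch with $\Re R>0$. Where $u>0$ and $0<|\zeta|<1$, the functions $(u,\vartheta,p)$ are coordinates, $R(p,u)=p/\varpi$, and $\alpha=p\,d\vartheta-i\varpi b\,du/u$. On this set we define
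\[
Q=\int_0^uR(p,y)\,\frac{b(y)-1}{y}\,dy,\qquad L=(L_1,L_2)=e^Q\,(\mu p,\mu).
\]
Finally, let $u_\lambda=|\lambda|$ for $\lambda\in(-1,1)$, and $u_\lambda=1$ for all other $\lambda\in\hat\C$.

\begin{lemma}\label{lem_L}
The map $L$ extends smoothly to $Z$, and $dL_1,dL_2$ are a basis of the $(1,0)$-forms at every point. It is injective on $Z^\circ$, and $L(Z^\circ)$ meets each complex line through $0$ in a disc centred at $0$, possibly of infinite radius. The set $L(SM)$ is the union of the boundary circles of the discs with slope $L_1/L_2\in(-1,1)$.
\end{lemma}

\begin{proof}
Substituting $\eta=p/R(p,y)$ gives $Q=p\int_\varpi^ph(p^2-\eta^2)\,d\eta$. In each term of the power series of $h$ we may integrate along the straight segment $\eta=p-tu\zeta$ instead, and we obtain
\[
Q=\frac{u^2+(u\zeta)^2}2\int_0^1h\big(tu^2+t(1-t)(u\zeta)^2\big)\,dt.
\]
On both paths the argument of $h$ has modulus at most $u^2<1$, which justifies summing the series. The functions $u^2$, $u\zeta=-i\mu\,ue^{-i\vartheta}$ and $\mu p$ are smooth on $Z$, and hence so are $Q$ and $L$.

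Since $\zeta=u/(p+\varpi)$ and $Q$ depend holomorphically on $p$, differentiation gives
\begin{equation}\label{dlog}
d\log L_2\equiv i\,d\vartheta+R(p,u)\,b(u)\frac{du}u\pmod{dp}.
\end{equation}
It follows that $\Omega=d\alpha=-i\,dp\wedge d\log L_2$, and therefore $dL_1\wedge dL_2=ie^{2Q}\mu^2\Omega$. By continuity this identity holds on all of $Z$, which proves the first assertion.

The map $L$ vanishes only at the centre $o$ of the fibre over $u=0$. In $Z^\circ\setminus\{o\}$, the preimage of the line of slope $\lambda$ is $\{p=\lambda\}$. For $\lambda=0$ this is the punctured fibre over $u=0$, where $L=(0,\mu)$. For $\lambda\ne0$ it is a graph over $\{0<u<u_\lambda\}$. On this graph $L$ is equivariant under rotations, tends to $0$ as $u\to0$, and satisfies
\begin{equation}\label{monotone}
\partial_u\log|L|=\Re R(\lambda,u)\,b(u)/u>0
\end{equation}
by \eqref{dlog}. So the graph is mapped bijectively onto a punctured disc.

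On $SM$ the map $L$ is constant along geodesics. By Clairaut's relation, a geodesic with $p=\lambda$ reaches $\{u=|\lambda|\}$, and there its tangent vector lies on the boundary of the level set just described. This gives the last assertion.
\end{proof}

For the round hemisphere we have $b=b_0:=(1-u^2)^{-1/2}$ and
\begin{equation}\label{roundL}
\zeta e^Q=\frac{u}{p\sqrt{1-u^2}+\varpi}.
\end{equation}
Indeed, both sides have the same logarithmic derivative in $u$, and both are asymptotic to $u/(2p)$ as $u\to0$. For $p=\lambda$ and $u\to u_\lambda$, the modulus of \eqref{roundL} tends to $|1-\lambda^2|^{-1/2}$.

\subsection{The two metrics}
Define
\[
J(\lambda)=1-\cos(\artanh\lambda),\qquad E(\lambda)=\frac{J(\lambda)}\lambda,\qquad k(y)=\frac{2y^2}\pi\int_0^{\pi/2}E'(y\sin t)\,dt.
\]
The function $E$ is odd and holomorphic on $\DD^\circ$, so $k(y)/y^2$ is a holomorphic function of $y^2\in\DD^\circ$. On $(-1,1)$ we have $|E'(\lambda)|\le C/(1-\lambda^2)$, and hence
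\begin{equation}\label{kbound}
|k(y)|\le Cy^2b_0(y),\qquad0\le y<1.
\end{equation}
For $0<\varepsilon<1/(2C)$ let $g_\pm$ be the metrics with
\[
b=b_\pm:=b_0\pm\varepsilon k.
\]
They satisfy $|b_\pm/b_0-1|\le C\varepsilon$. We write $Z_\pm$ for their twistor spaces and $L_\pm$ for the maps of Lemma \ref{lem_L}. For $\lambda\in\hat\C\setminus\{\pm1\}$ put
\[
U(\lambda)=\int_0^{u_\lambda}\Re R(\lambda,y)\,\frac{k(y)}y\,dy.
\]

\begin{lemma}\label{lem_U}
With $m=m_{\tanh\pi}$ we have $U\circ m=2-U$.
\end{lemma}

\begin{proof}
On $(-1,1)$ we have $U=J$. This is Abel's inversion formula, which can be checked on the monomials $E=\lambda^{2n+1}$ with Wallis' integrals. Since $\artanh m(\lambda)=\artanh\lambda+\pi$, the identity holds on $(-1,1)$.

Off $[-1,1]$ the function $U$ is harmonic. For $|\lambda|\le2$, the bound \eqref{kbound} shows that the integrand is at most a constant times
\[
y\,b_0(y)\,|\lambda^2-y^2|^{-1/2}\le b_0(y)\,\big||\lambda|-y\big|^{-1/2}.
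\]
As $\lambda\to\lambda_0\in(-1,1)$ the integrands are thus uniformly integrable, and $\Re R(\lambda,y)\to0$ for $y>|\lambda_0|$. So $U$ is continuous across $(-1,1)$. The function $U$ is even, and near $\lambda=1$
\[
|U(\lambda)|\le C'\int_0^1\frac{dy}{\sqrt{(1-y)|\lambda-y|}}\le C''\log\frac1{|\lambda-1|}.
\]
The map $\lambda\mapsto\artanh(1/\lambda)$ takes $\hat\C\setminus[-1,1]$ conformally onto a strip. There $U\circ m+U-2$ becomes a harmonic function of at most linear growth with zero boundary values. It vanishes by the Phragm\'en--Lindel\"of principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
We show that $g_-$ and $g_+$ have the required properties.

\step{Step 1 (The interiors)}
For $\xi\in\C^2$ let $N(\xi)=|\xi_1^2-\xi_2^2|^{1/2}$. By Lemma \ref{lem_L} and \eqref{roundL}, the domain $L_\pm(Z_\pm^\circ)$ meets the line of slope $\lambda\notin\{1,-1\}$ in the disc
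\[
\{N<e^{\pm\varepsilon U(\lambda)}\}.
\]
It contains the two lines of slope $1$ and $-1$, since there the integral of \eqref{monotone} diverges at $u=1$. The image of the circle bundle is
\[
P_\pm=\{\xi:\ \lambda=\xi_1/\xi_2\in(-1,1),\ N(\xi)=e^{\pm\varepsilon J(\lambda)}\},
\]
a properly embedded surface in $\C^2$ that is disjoint from $L_\pm(Z_\pm^\circ)$. The linear map
\[
A=e^{2\varepsilon}\begin{pmatrix}\cosh\pi&\sinh\pi\\\sinh\pi&\cosh\pi\end{pmatrix}
\]
acts on slopes by $m$ and multiplies $N$ by $e^{2\varepsilon}$. By Lemma \ref{lem_U} it maps $L_-(Z_-^\circ)$ onto $L_+(Z_+^\circ)$, and $P_-$ onto $P_+$. Thus
\[
\Phi=L_+^{-1}\circ A\circ L_-\colon Z_-^\circ\to Z_+^\circ
\]
is a biholomorphism of the interiors.

\step{Step 2 (Blowing up)}
Let $[\C^2,P_\pm]$ be the oriented real blow-up, in which $P_\pm$ is replaced by the bundle of its normal rays. The map $A$ lifts to a diffeomorphism $\hat A$ between the two blow-ups. We claim that $L=L_\pm$ lifts to a diffeomorphism $\hat L$ from $Z_\pm$ onto an open subset of $[\C^2,P_\pm]$.

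By Lemma \ref{lem_L}, on $SM$ we have $XL=0$, and the vectors $HL,VL\in\C^2$ are linearly independent over $\C$. They span $TP_\pm$, and so $iHL,iVL$ give a basis of the normal space. The inward radial derivative of $L$ is $iVL$, which is not tangent to $P_\pm$. Hence $L$ has a smooth lift $\hat L$, which pulls back a boundary defining function to a boundary defining function and is given on $SM$ by $(L,[iVL])$.

The kernel of $dL$ on $TSM$ is $\R X$. Along $X$ the ray $[iVL]$ turns with non-zero speed, because $X(VL)=-HL$. So $\hat L$ is a local diffeomorphism. As it is open and is injective on the interior, it is injective, and the claim follows.

\step{Step 3 (Extension to the boundary)}
It remains to show that $\hat A$ maps $\hat L_-(Z_-)$ onto $\hat L_+(Z_+)$, for then $\hat L_+^{-1}\circ\hat A\circ\hat L_-$ is a diffeomorphism extending $\Phi$. At points of $Z_\pm$ with $p\in\C\setminus\R$ put
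\[
\delta=\int_u^1\Re R(p,y)\,\frac{b_\pm(y)}y\,dy.
\]
By \eqref{monotone}, $e^\delta$ is the radius of the disc of slope $p$, divided by $|L_\pm|$. Since $A$ is linear, $\delta\circ\Phi=\delta$.

Let $\lambda_0\in\R$ and $|\lambda_0|<u_0<1$. For non-real $\lambda$ close to $\lambda_0$, uniformly in $y\in[u_0,1]$, we have
\begin{equation}\label{comparable}
\Re R(\lambda,y)=\bigg|\Im\frac{\lambda}{\sqrt{y^2-\lambda^2}}\bigg|\asymp|\Im\lambda|,
\end{equation}
because $\lambda/\sqrt{y^2-\lambda^2}$ is real with positive derivative for real $\lambda$ near $\lambda_0$.

Now let $v$ lie in the circle bundle of $g_-$. Choose interior points $v_j\to v$ with $\lambda_j=p(v_j)\notin\R$. By \eqref{comparable}, $\delta(v_j)\ge c\,|\Im\lambda_j|$ for some $c>0$ and all large $j$. If $u_j:=u(\Phi(v_j))$ tended to $1$, then \eqref{comparable} at the point $m(p(v))\in(-1,1)$ would give
\[
\delta(\Phi(v_j))\le C'\,|\Im m(\lambda_j)|\int_{u_j}^1b_+(y)\,dy=o(|\Im\lambda_j|),
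\]
a contradiction. So a subsequence of $\Phi(v_j)$ converges to some $v^*\in Z_+$, and $\hat A\hat L_-(v)=\hat L_+(v^*)$. The same argument for $\Phi^{-1}$ gives the opposite inclusion.

\step{Step 4 (The metrics are not homothetic)}
If one of the metrics had constant curvature $K_0$, its profile would be $b=(1-K_0u^2)^{-1/2}$. As $b_\pm$ is comparable to $b_0$, this would force $K_0=1$ and $k\equiv0$, which is false. So for both metrics the Killing fields are the constant multiples of $\partial_\vartheta$.

A homothety would thus send $\partial_\vartheta$ to $\pm\partial_\vartheta$, as both flows have period $2\pi$. Since $\sup|\partial_\vartheta|=1$ for both metrics, it would be an isometry. It would then preserve $u=|\partial_\vartheta|$ and $|du|=1/b_\pm(u)$, contradicting $b_+\ne b_-$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP23}
J.~Bohr, T.~Lefeuvre and G.~P.~Paternain, \emph{Invariant distributions and the transport twistor space of closed surfaces}, arXiv:2301.07391.

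\bibitem{BMP24}
J.~Bohr, F.~Monard and G.~P.~Paternain, \emph{Biholomorphism rigidity for transport twistor spaces}, arXiv:2410.06359.

\bibitem{BMP26}
J.~Bohr, F.~Monard and G.~P.~Paternain, \emph{Local and global blow downs of transport twistor space}, SIGMA \textbf{22} (2026), 045.

\bibitem{BP23}
J.~Bohr and G.~P.~Paternain, \emph{The transport Oka--Grauert principle for simple surfaces}, J. \'Ec. polytech. Math. \textbf{10} (2023), 727--769.

\bibitem{BP26}
J.~Bohr and G.~P.~Paternain, \emph{Zoll magnetic structures and ruled surfaces}, arXiv:2606.25173.

\bibitem{GM26}
A.~Goodenbour and L.~J.~Mason, \emph{Minitwistors, black holes \& perturbations}, arXiv:2612.00228.

\bibitem{Hop48}
E.~Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 47--51.

\bibitem{LM02}
C.~LeBrun and L.~J.~Mason, \emph{Zoll manifolds and complex surfaces}, J. Differential Geom. \textbf{61} (2002), 453--535.

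\bibitem{LM10}
C.~LeBrun and L.~J.~Mason, \emph{Zoll metrics, branched covers, and holomorphic disks}, Comm. Anal. Geom. \textbf{18} (2010), 475--502.

\bibitem{MT06}
R.~Magnanini and G.~Talenti, \emph{On complex-valued solutions to a 2D eikonal equation. Part three: analysis of a B\"acklund transformation}, Appl. Anal. \textbf{85} (2006), 249--276.

\bibitem{MT98}
V.~S.~Matveev and P.~J.~Topalov, \emph{Trajectory equivalence and corresponding integrals}, Regul. Chaotic Dyn. \textbf{3} (1998), no.~2, 30--45.

\bibitem{MQ25}
F.~Monard and Z.~Qi, \emph{A family of non-simple surfaces whose transport twistor spaces admit global blow-down maps}, arXiv:2510.09518.

\bibitem{Vek62}
I.~N.~Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
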